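\documentclass[aps,prl,notitlepage,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\x}{{\bf r}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eL}{e_{\mathrm{LHY}}}
\newcommand{\eA}{e_{\mathrm{LDA}}}

\begin{document}
\title{Confinement lowers the Lee-Huang-Yang energy of Bose-Bose droplets\\ across the dimensional crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lee-Huang-Yang energy of a Bose-Bose mixture confined along one or two directions. The two species share a nonuniform
density profile and may have any mass ratio. We prove that, at every density, this energy is strictly lower than its local density
approximation. At the crossover from three to two dimensions the inequality holds for an arbitrary confining potential. At the
crossover from three dimensions to one it holds in harmonic waveguides whose frequencies differ by at most a factor of two. For a
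nonuniform profile at arbitrary density, the effect was previously seen only numerically and for equal masses. We also bound the size
of the difference. The bounds show that the local approximation underestimates the binding of droplets, and that droplets with a
vanishing mean field exist in all these traps for every mass ratio.
\end{abstract}

\maketitle

\textit{Introduction.}---In a mixture of two Bose-Einstein condensates, attraction between the species can cancel the repulsion within
each of them. The mean-field energy density,
\begin{equation}
\epsilon_{\mathrm{MF}}=\tfrac12\left(\sqrt{g_{11}}\,n_1-\sqrt{g_{22}}\,n_2\right)^2+\delta g\,n_1n_2,
\qquad \delta g=g_{12}+\sqrt{g_{11}g_{22}},
\end{equation}
vanishes for $\delta g=0$ and $n_1/n_2=\sqrt{g_{22}/g_{11}}$. Near this point the zero-point energy of the Bogoliubov modes, the
Lee-Huang-Yang (LHY) term~\cite{LHY}, controls the equation of state and stabilizes self-bound droplets~\cite{Petrov15}. They have been
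observed in planar traps, in waveguides and in free space~\cite{Cabrera,Cheiney,Semeghini}, and also in a mixture of different
elements~\cite{DErrico}. They are usually described in the local density approximation (LDA), which integrates the LHY energy of the
uniform three-dimensional (3D) gas over the density profile.

Under tight confinement the LHY term changes its form and its sign~\cite{Petrov16}. Zin \textit{et al.}~\cite{Zin18} followed this
crossover for equal masses in a box with periodic boundary conditions. They obtained low-density expansions, found numerically that the
3D value is approached very quickly, and predicted droplets at $\delta g=0$. Ilg \textit{et al.}~\cite{Ilg} solved the same box problem
in terms of one-dimensional integrals. They also treated a harmonic waveguide numerically, and observed that the correction to the LDA
lowers the energy. Later work addressed droplets in that waveguide~\cite{Lavoine}, the planar harmonic trap~\cite{Zin22}, and optically
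trapped mixtures~\cite{Ye}.

For a nonuniform profile, the analytic results we know of are expansions at the two ends of the crossover~\cite{Ilg,Zin22}, including
the gradient expansion of Braaten and Nieto for a single condensate~\cite{Braaten}. Variational constructions for nonuniform Coulomb
gases reach the LDA only up to error terms~\cite{Solovej,LLS}. Neither approach fixes the sign of the correction when the healing
length is comparable to the width of the cloud.

In this paper we prove that the LDA is an upper bound on the LHY energy, with no error term. The proof covers all densities and mass
ratios, every planar confinement, and a family of harmonic waveguides that includes the one of Ref.~\cite{Ilg}. Along the way we extend
the box results of Refs.~\cite{Zin18,Ilg} to unequal masses.

\textit{Lee-Huang-Yang energy of a confined mixture.}---The system is uniform along $d=2$ or $d=1$ free directions. We assume that both
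condensates have the same profile in the confined directions. When the mean fields cancel, this is the ground state of the trap, so the
assumption holds for hard walls and whenever the potentials obey $m_1V_1=m_2V_2$. Energies are measured in units of $\hbar^2/2m$, where
$m=m_1$. We define
\begin{equation}
W(\x)=\phi^2(\x)=\frac{2m}{\hbar^2}(g_{11}n_1+g_{22}n_2),\qquad
\Gamma_{ij}=\frac{g_{ij}\sqrt{n_in_j}}{g_{11}n_1+g_{22}n_2},\qquad M=\mathrm{diag}\Big(\frac m{m_1},\frac m{m_2}\Big).
\end{equation}
As in Refs.~\cite{Petrov15,Zin18}, the LHY term is evaluated at $\delta g=0$. The constant matrix $\Gamma$ is then positive
semidefinite, which is the only property of it that the proofs use. We take $W$ and its first two derivatives to be bounded and
integrable over the confined coordinates. Outside hard walls we set $W=0$.

The Bogoliubov Hamiltonian is
\begin{equation}\label{H}
H=\int\dd^3r\,\Big[\sum_iM_i\,b_i^\dagger h\,b_i+\sum_{ij}\Gamma_{ij}W\Big(b_i^\dagger b_j+\tfrac12b_ib_j+\tfrac12b_i^\dagger b_j^\dagger\Big)\Big],
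\qquad h=-\Delta+\frac{\Delta\phi}{\phi}.
\end{equation}
To regularize it, we replace $W$ by the operator $K=\phi\,v\,\phi$, where $v$ is the convolution with Fourier transform
$\hat v=e^{-R^2p^2/2}$. Let $E_R$ be the resulting ground-state energy per unit area ($d=2$) or length ($d=1$). Removing the second Born
term gives the LHY energy,
\begin{equation}\label{def}
\eL=\lim_{R\to0}\Big[E_R+\rho_0\int W^2\int\frac{\dd^3p}{(2\pi)^3}\frac{\hat v^2}{p^2}\Big],\qquad
\rho_0=\frac12\sum_{ij}\frac{\Gamma_{ij}^2}{M_i+M_j}.
\end{equation}
This is the standard renormalization, equivalent to the pseudopotential of Ref.~\cite{Zin18}. Our bounds hold for the upper limit in
Eq.~(\ref{def}). An integral written without a measure runs over the confined coordinates.

In a uniform gas, momentum $p$ contributes the energy $WF(p^2/W)$, where, with $B=M^{1/2}\Gamma M^{1/2}$,
\begin{equation}\label{F}
F(t)=\tfrac12\tr\big[(t^2M^2+2tB)^{1/2}-tM-\Gamma\big].
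\end{equation}
In the Supplemental Material we show that
\begin{equation}\label{rho}
F(t)=-\int_0^\infty\frac{\rho(s)\,\dd s}{t+s},\qquad \rho(s)=\frac{s}{2\pi}\,\tr\Big(\frac{2B}{s}-M^2\Big)_+^{1/2},
\end{equation}
where $(\cdot)_+$ is the positive part of a matrix. The weight $\rho$ is nonnegative, has bounded support and total mass $\rho_0$, and
\emph{$\rho(s)/s$ is nonincreasing}. We write $\bar s=\rho_0^{-1}\int s\rho\,\dd s$. Integration over $p$ gives the 3D energy density
$c_{\rm 3d}W^{5/2}$, so
\begin{equation}\label{LDA}
\eA=c_{\rm 3d}\int W^{5/2},\qquad c_{\rm 3d}=\frac1{4\pi}\int\sqrt s\,\rho(s)\,\dd s .
\end{equation}
For equal masses, $\rho=\sqrt{s(2-s)}/2\pi$ on $[0,2]$, $\rho_0=1/4$, $\bar s=1$ and $c_{\rm 3d}=2\sqrt2/15\pi^2$.

Equation~(\ref{rho}) already solves the periodic box of side $L$ for any mass ratio. Poisson summation of $1/(p^2+sW)$ gives the energy
per unit volume
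\begin{equation}\label{box}
\epsilon_{\rm box}=c_{\rm 3d}W^{5/2}-W^2\int\dd s\,\rho(s)\sum_{{\bf l}\in L\mathbb Z^{3-d}\setminus\{0\}}
\frac{e^{-\sqrt{sW}\,|{\bf l}|}}{4\pi|{\bf l}|}.
\end{equation}
For $d=2$ and small $WL^2$ this becomes $(W^2/4\pi L)\int\dd s\,\rho\,[\ln(sWL^2)+sWL^2/12+\dots]$. With equal masses and
$\xi=WL^2/4\pi^2$, it is Eq.~(7) of Ref.~\cite{Zin18}. In the box the correction to the 3D value is visibly negative. In a trap, $h$
and $W$ do not commute, and we need a different argument.

\textit{Variational bound.}---We add a gap, $h\to h+\eta^2$, and call the resulting LHY energy $\eL(\eta)$. The added term is a positive
operator, so $\eL\le\eL(\eta)$. Let
\begin{equation}
G_s=(-\Delta+\eta^2+sW)^{-1},
\end{equation}
acting in all of $\mathbb R^3$, with no trap. The covariance of the uniform Bogoliubov vacuum is a function of $W/(p^2+\eta^2)$. Our
trial state uses the same function of the operator $\phi\,G_0\phi$. Its energy can be computed exactly (see the Supplemental Material):
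\begin{equation}\label{trial}
\eL(\eta)\le\frac{\rho_0\eta}{4\pi}\int W^2+\int\dd s\,\rho(s)\Big\{\Tr\big[W^2(G_0-G_s)\big]+\tfrac12J(s)\Big\},
\qquad J(s)=\Tr\big[(\Delta W)\,G_sWG_s\big].
\end{equation}
Here $\Tr$ is the trace per unit area or length.

The first trace is an average over Brownian loops. Because $\rho(s)/s$ is nonincreasing, it can be compared with the LDA loop by loop.
For every profile, in either geometry,
\begin{equation}\label{loop}
\int\dd s\,\rho(s)\,\Tr\big[W^2(G_0-G_s)\big]\le\eA-D,
\end{equation}
where $D>0$ does not depend on $\eta$. It remains to determine the sign of $J$.

\textit{LHY energy at the 3D-2D crossover.}---For a profile $W(z)$ we define the mean value $\bar W=\int W^2/\int W$ and the width
$\ell=(\int W)^2/\int W^2$.

\textbf{Theorem 1.} \emph{For every planar profile, density and mass ratio,}
\begin{equation}\label{T1a}
\eL<\eA .
\end{equation}
\emph{Moreover,}
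\begin{equation}\label{T1b}
\eL\le\eA-\frac{\rho_0\bar W^2}{4\pi}\Big[\ln\Big(1+\frac{4}{\bar s\,\bar W\ell^2}\Big)-2\Big].
\end{equation}

The key step is that the integral over the two free momenta turns $-J$ into a sum of squares. No symmetry or slow variation of $W$ is
needed, so harmonic traps, hard walls and double wells are all included. The bound~(\ref{T1b}) is the stronger one at low density. There
it behaves as $(\rho_0\bar W^2/4\pi)\ln(\bar W\ell^2)$, which for equal masses is the known quasi-2D logarithm with its exact
coefficient~\cite{Petrov16,Zin18,Ilg}. Theorem~1 also applies to a single condensate, $M=\Gamma=1$, with $\phi$ its Gross-Pitaevskii
profile.

\textit{Droplets at the 3D-2D crossover.}---At the locked density ratio the residual mean-field energy density is $\beta W^2$, with
$\beta\propto\delta g$. Counted from the ground-state energy of free atoms in the trap, the energy of a large flat droplet per unit area
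is
\begin{equation}\label{Etot}
{\cal E}=\beta\int W^2+\eL .
\end{equation}
The mixture is self-bound if ${\cal E}<0$ at some density.

For $\delta g<0$ the LDA predicts a liquid. Applying Eq.~(\ref{T1a}) at its equilibrium density shows that the binding energy per atom
is strictly larger than the LDA value. The comparison carries over to finite droplets whose density varies slowly in the plane, since the
two descriptions have the same kinetic term.

For $\delta g\ge0$ the LDA predicts no binding. Equation~(\ref{T1b}), however, gives
\begin{equation}
{\cal E}\le\bar W^2\Big[\beta\ell+\frac{\rho_0}{4\pi}\Big(2+\ln\frac{\bar s\,\bar W\ell^2}{4}\Big)\Big]+c_{\rm 3d}\int W^{5/2}.
\end{equation}
When the density is lowered at fixed shape, the last term scales as $\bar W^{5/2}$ and the logarithm dominates. Hence ${\cal E}<0$ at low
density for every $\beta$. In particular, the droplets with $\delta g=0$ found in Ref.~\cite{Zin18} exist in every planar confinement
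and for every mass ratio.

\textit{LHY energy at the 3D-1D crossover.}---In a harmonic waveguide, $W=W_0\,e^{-\lambda_xx^2-\lambda_yy^2}$. Here
$\lambda_j=m\omega_j/\hbar$, and $\omega_j$ are the trap frequencies of species 1.

\textbf{Theorem 2.} \emph{If $1/2\le\omega_x/\omega_y\le2$, then $\eL<\eA$ for every density and mass ratio. If
$\lambda_x=\lambda_y=\lambda$, then also}
\begin{equation}\label{T2}
\eL\le\eA-\frac{\rho_0W_0^2}{64\big(\sqrt{\bar sW_0}+\sqrt{\lambda/3}\big)} .
\end{equation}

With one free momentum the sum of squares is not available. We use instead that, for a Gaussian, $\Delta W$ generates a change of widths
and amplitude. A scaling identity then gives the sign of $J$.

To compare with Refs.~\cite{Ilg,Lavoine}, take equal masses and an isotropic trap of frequency $\omega$. Let $l_\perp=\lambda^{-1/2}$ and
$\kappa=n_{\rm 1d}\sqrt{a_{11}a_{22}}$, where $n_{\rm 1d}$ is the total line density and $a_{ii}$ are the scattering lengths. Then
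$W_0=8\kappa\lambda$, and in physical units
\begin{equation}\label{kappa}
\eL\le\frac{\hbar\omega}{l_\perp}\left[\frac{512}{75\pi}\,\kappa^{5/2}-\frac{\kappa^2}{8\big(\sqrt{8\kappa}+1/\sqrt3\big)}\right]
\qquad\text{for all }\kappa>0 .
\end{equation}
The first term is the LDA, so this proves the numerical observation of Ref.~\cite{Ilg}.

The bound also limits how fast the 3D regime is reached. At large $\kappa$ the relative error of the LDA is at least of order $1/\kappa$.
In the periodic box it is of order $1/\xi^2$, as follows from Eq.~(\ref{box}) with $\rho\propto\sqrt s$ at small $s$ (see also
Ref.~\cite{Ilg}). The fast convergence found in the box~\cite{Zin18} is therefore slowed by at least one power of the density in a
harmonic waveguide.

\textit{Droplets at the 3D-1D crossover.}---The energy per unit length again has the form~(\ref{Etot}). For $\delta g<0$, Theorem~2
shows that the liquid is bound more strongly than in the LDA. In the isotropic waveguide $\int W^2=\pi W_0^2/2\lambda$, so
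Eq.~(\ref{T2}) gives ${\cal E}<0$ at low density whenever
\begin{equation}
\beta<\frac{\rho_0\sqrt{3\lambda}}{32\pi}.
\end{equation}
This includes $\delta g=0$ for every mass ratio. The condition is only sufficient. Our bound does not capture the quasi-1D term
$\propto-\kappa^{3/2}$, which for equal masses is known to produce binding at any $\beta$~\cite{Lavoine}.

\textit{Validity of the approach.}---The theorems are statements about the quadratic Hamiltonian~(\ref{H}) and involve no further
approximation. That Hamiltonian describes the mixture under the usual conditions~\cite{Zin18,Ilg,Zin22}. The gas must be dilute, the
scattering lengths must be much smaller than the width of the cloud, and $|\delta g|\ll g_{11},g_{22}$. The residual energy per atom must
be small compared with the level spacing of the trap. The very lowest densities are excluded; in the waveguide one needs
$\kappa\gg a_{11}a_{22}/l_\perp^2$.

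We have not proved a matching lower bound on $\eL$, and we have not treated species with different profiles. For waveguides of general
cross section, Eqs.~(\ref{trial}) and~(\ref{loop}) remain valid, but the sign of $J$ is open.

\textit{Conclusions.}---The LHY energy of a Bose-Bose mixture lies below its local density approximation throughout the 3D-2D crossover
in any trap, and throughout the 3D-1D crossover in isotropic or moderately anisotropic harmonic waveguides. This holds for all mass
ratios. Within Bogoliubov theory, calculations that use the local 3D term in these geometries therefore underestimate the binding of
droplets, and they miss the droplets that form at vanishing mean field.

\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{SUPPLEMENTAL MATERIAL}

Here we derive Eqs.~(\ref{rho}), (\ref{trial}) and~(\ref{loop}), and then prove the two theorems. All operators commute with the momentum
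${\bf k}$ in the free directions. Thus $\Tr=\int\dd^dk\,(2\pi)^{-d}\,\tr_\perp$, where $\tr_\perp$ is the trace over the confined
coordinates. The symbol $\tr$ is the trace over the species.

\subsection*{The spectral weight}

Put $a=1/t$ and write Eq.~(\ref{F}) as
\begin{equation}
2F=t\,\tr\big[(M^2+2aB)^{1/2}-M\big]-\tr\,\Gamma .
\end{equation}
Each eigenvalue of $M^2+2aB$ has the form $\alpha+a\alpha'$ with $\alpha>0$ and $\alpha'\ge0$, as one sees by taking the expectation in
its eigenvector. It avoids $(-\infty,0]$ unless $a$ is real and negative. So $F$ is analytic off the negative $t$ axis, and it is bounded
near $t=0$. Expanding at small $a$, the constant term cancels because $\tr(M^{-1}B)=\tr\,\Gamma$, and $F=-\rho_0/t+O(t^{-2})$.

At $t=-s+i0$ we have $a=-1/s-i0$. The negative eigenvalues of $M^2-2B/s$ are then approached from below, so
\begin{equation}
{\rm Im}\,F(-s+i0)=\frac s2\,\tr\,(2B/s-M^2)_+^{1/2}=\pi\rho(s).
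\end{equation}
Cauchy's formula gives Eq.~(\ref{rho}), and large $t$ gives $\int\rho\,\dd s=\rho_0$. Since $B\ge0$, the eigenvalues of $2B/s-M^2$ are
nonincreasing in $s$, and they are negative for large $s$. Hence $\rho(s)/s$ is nonincreasing and $\rho$ has bounded support.

\subsection*{Energy of the trial state}

Write $b=(X+i\Pi)/\sqrt2$. A real positive operator $C$ defines a Gaussian state with $\langle XX\rangle=C/2$ and
$\langle\Pi\Pi\rangle=C^{-1}/2$. The variational principle gives
\begin{equation}\label{var}
E_R(\eta)\le\tfrac14\Tr\,\tr\big[M(h+\eta^2)(C+C^{-1}-2)\big]+\tfrac12\Tr\,\tr\big[\Gamma K(C-1)\big].
\end{equation}
For a single momentum of the uniform gas the same principle reads
\begin{equation}
F(t)=\min_{{\sf c}>0}\Big\{\tfrac t4\,\tr\big[M({\sf c}+{\sf c}^{-1}-2)\big]+\tfrac12\tr\big[\Gamma({\sf c}-1)\big]\Big\}.
\end{equation}
Let ${\sf c}(a)$ be the minimizing matrix at $t=1/a$. It is the positive solution of ${\sf c}(M+2a\Gamma){\sf c}=M$, and it is smooth for
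$a\ge0$. By stationarity, the two terms in the braces equal $tF'$ and $F-tF'$. Equation~(\ref{rho}) then gives
\begin{equation}\label{HF}
\tfrac14\tr\big[M({\sf c}+{\sf c}^{-1}-2)\big]=\int\frac{a^2\rho\,\dd s}{(1+sa)^2},\qquad
\tfrac12\tr\big[\Gamma({\sf c}-1)\big]=-\int\Big[\frac a{1+sa}+\frac a{(1+sa)^2}\Big]\rho\,\dd s .
\end{equation}

We choose
\begin{equation}
C={\sf c}(A),\qquad A=\phi\,{\cal G}\phi,\qquad {\cal G}=v\,G_0,
\end{equation}
and set $T=(1+sA)^{-1}$. Since $\phi h\phi=-\nabla\!\cdot W\nabla$, we have $A(h+\eta^2)A=Y^\dagger Y$, where
$Y=(\phi\nabla{\cal G}\phi,\ \eta\,\phi\,{\cal G}\phi)$. Inserting Eq.~(\ref{HF}) in Eq.~(\ref{var}),
\begin{equation}
E_R(\eta)\le\int\dd s\,\rho\;\Tr\big[Y^\dagger Y\,T^2-KA(T+T^2)\big]=\rho_0I_2+\int\dd s\,\rho\,I_3(s).
\end{equation}
In the last step we used $T=1-sAT$ to separate
\begin{equation}
I_2=\Tr[Y^\dagger Y-2KA],\qquad I_3=s\,\Tr\big[KA^2(2T+T^2)-Y^\dagger Y A(T+T^2)\big].
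\end{equation}

\emph{The limit of $I_3$.} We use the Kato-Seiler-Simon inequality for Schatten norms in $n$ dimensions,
$\|f({\bf x})u({\bf p})\|_q\le(2\pi)^{-n/q}\|f\|_q\|u\|_q$ for $q\ge2$~\cite{Simon}. We apply it at each ${\bf k}$ and integrate over
${\bf k}$. In three dimensions $(p^2+\eta^2)^{-1}\in L^2\cap L^4$ and $p\,(p^2+\eta^2)^{-1}\in L^4$. Hence, as $R\to0$, $A$ converges in
the norm $\|\cdot\|_2$ and $Y$ converges in $\|\cdot\|_4$. Also $K\to W$ strongly, with $\|K\|\le\max W$. By H\"older's inequality
$I_3$ converges to its value at $R=0$, and it stays bounded on the support of $\rho$.

At $R=0$ we use the operator identity
\begin{equation}
-\nabla\!\cdot W\nabla+\eta^2W=\tfrac12\big(WG_0^{-1}+G_0^{-1}W\big)+\tfrac12(\Delta W).
\end{equation}
It gives $Y^\dagger Y=\tfrac12(AW+WA)+\tfrac12\phi\,G_0(\Delta W)G_0\phi$. Since $sA(T+T^2)=1-T^2$,
\begin{equation}
I_3=s\,\Tr[WA^2T]+\tfrac12\Tr\big[\phi\,G_0(\Delta W)G_0\phi\,(T^2-1)\big].
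\end{equation}
The resolvent identity gives $G_s\phi=G_0\phi\,T$ and $sA^2T=\phi(G_0-G_s)\phi$. Therefore
\begin{equation}\label{I3}
I_3=\Tr\big[W^2(G_0-G_s)\big]+\tfrac12J(s)-\tfrac12J(0).
\end{equation}

\emph{The limit of $I_2$.} Let $w(\x)=\int[W(\cdot+\x)-W]^2$, so that $0\le w\le r^2\int|\nabla W|^2$. In terms of convolution kernels,
\begin{equation}
I_2=\int\dd^3r\,\Big[\int W^2-\tfrac12w(\x)\Big]\big(|\nabla{\cal G}|^2+\eta^2{\cal G}^2-2v\,{\cal G}\big)(\x).
\end{equation}
The part proportional to $\int W^2$ combines with the counterterm in Eq.~(\ref{def}) to give
\begin{equation}
\int W^2\int\frac{\dd^3p}{(2\pi)^3}\,\hat v^2\Big[\frac1{p^2}-\frac1{p^2+\eta^2}\Big]\;\longrightarrow\;\frac{\eta}{4\pi}\int W^2 .
\end{equation}
The term with $w\,v\,{\cal G}$ is $O(R)$, because ${\cal G}=O(1/R)$ and $\int r^2v\,\dd^3r=3R^2$. The remaining integrand is nonpositive.
By Fatou's lemma, the upper limit of its integral is at most
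\begin{equation}
-\tfrac12\int\dd^3r\,w\big(|\nabla G_0|^2+\eta^2G_0^2\big)=-\tfrac14\int\dd^3r\,w\,\Delta(G_0^2)
=-\tfrac14\int\dd^3r\,(\Delta w)\,G_0^2=\tfrac12J(0).
\end{equation}
Here $G_0(\x)=e^{-\eta r}/4\pi r$, and there is no boundary term at the origin because $w=O(r^2)$ and $\nabla w=O(r)$. This
contribution cancels the last term of Eq.~(\ref{I3}), and Eq.~(\ref{trial}) follows.

\subsection*{Comparison with the local density approximation}

We combine the Feynman-Kac formula with an inequality for each closed path, as Lieb did in his bound on the number of bound
states~\cite{Lieb76}. The inequality needed here is the following.

\textbf{Lemma.} \emph{Let $\psi(y)=\int\rho(s)(1-e^{-sy})\,\dd s$. For a bounded random variable $y\ge0$ with mean $\bar y>0$,}
\begin{equation}\label{lem}
\langle y^2\psi(y)\rangle-\langle y^2\rangle\,\psi(\bar y)\ \ge\ \tfrac12\,\bar y\,\psi'(\bar y)\,\big(\langle y^2\rangle-\bar y^2\big).
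\end{equation}

\emph{Proof.} We have $y^3\psi'(y)=\int_0^\infty u^2e^{-u}\,[\rho(s)/s]_{s=u/y}\,\dd u$. This is positive, and it is nondecreasing in $y$
because $\rho(s)/s$ is nonincreasing. Hence, for $y$ on either side of $\bar y$,
\begin{equation}
\psi(y)-\psi(\bar y)\ge\bar y^3\psi'(\bar y)\int_{\bar y}^y\frac{\dd u}{u^3}=\tfrac12\,\bar y\,\psi'(\bar y)\Big(1-\frac{\bar y^2}{y^2}\Big).
\end{equation}
Multiplying by $y^2$ and averaging gives Eq.~(\ref{lem}). $\square$

Let $\mathbb E$ be the expectation over Brownian loops of duration $\tau$ based at $\x$, and let $\langle\cdot\rangle$ be the time average
along a loop. The Feynman-Kac formula gives
\begin{equation}
(G_0-G_s)(\x,\x)=\int_0^\infty\frac{e^{-\eta^2\tau}\dd\tau}{(4\pi\tau)^{3/2}}\;\mathbb E\big[1-e^{-s\tau\langle W\rangle}\big].
\end{equation}
We multiply by $W^2(\x)\rho(s)$ and integrate over $s$ and the base point. The resulting measure on loops is invariant under a shift of
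the time origin, so $W^2(\x)$ may be replaced by $\langle W^2\rangle$. All integrands are nonnegative. Dropping $e^{-\eta^2\tau}\le1$ and
then applying the Lemma to $y=\tau W$, we get
\begin{equation}\label{chain}
\int\dd s\,\rho\,\Tr[W^2(G_0-G_s)]\le\int_0^\infty\!\frac{\dd\tau}{(4\pi\tau)^{3/2}}\int\mathbb E\big[\langle W^2\rangle\psi(\tau\langle W\rangle)\big]
<\int_0^\infty\!\frac{\dd\tau}{(4\pi\tau)^{3/2}}\int\mathbb E\big[\langle W^2\psi(\tau W)\rangle\big].
\end{equation}
The second inequality is strict because $W$ is not constant. We call the difference of its two sides $D$; it does not involve $\eta$.

Shifting the time origin back turns the last expression into $\int\dd\tau\,(4\pi\tau)^{-3/2}\int W^2\psi(\tau W)$. This equals $\eA$,
since $\int_0^\infty(4\pi\tau)^{-3/2}(1-e^{-s\tau W})\,\dd\tau=\sqrt{sW}/4\pi$. Equation~(\ref{loop}) follows, and with
Eq.~(\ref{trial}) we obtain
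\begin{equation}\label{master}
\eL\le\eL(\eta)\le\eA-D+\frac{\rho_0\eta}{4\pi}\int W^2+\frac12\int\dd s\,\rho(s)J(s).
\end{equation}

\subsection*{Crossover from 3D to quasi-2D}

\emph{Proof of Theorem 1.} Let $\mu=k^2+\eta^2$, $p=-i\partial_z$ and $G=(p^2+\mu+sW)^{-1}$. Define
\begin{equation}
Q(\mu)=\tr_\perp[W'GW'G]=\|G^{1/2}W'G^{1/2}\|_2^2,\qquad P(\mu)=\tr_\perp[W'GW'Gp^2G]=\|pGW'G^{1/2}\|_2^2 .
\end{equation}
Both are nonnegative. From $G\le(p^2+\mu)^{-1}$ we also have $Q\le\int W'^2/(4\mu^{3/2})$.

We write $W''=[\partial_z,W']$, move the commutator onto $GWG$, and use $[\partial_z,G]=-sGW'G$. This gives
\begin{equation}
\tr_\perp[W''GWG]=-Q+2s\,\tr_\perp[W'GW'GWG].
\end{equation}
Now we substitute $sW=G^{-1}-p^2-\mu$ and note that $\dd Q/\dd\mu=-2\,\tr_\perp[W'GW'G^2]$. The result is
\begin{equation}
\tr_\perp[W''GWG]=\frac{\dd}{\dd\mu}(\mu Q)-2P .
\end{equation}
With two free directions, $\dd^2k/(2\pi)^2=\dd\mu/4\pi$. Since $\mu Q\to0$ at infinity,
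\begin{equation}
J(s)=-\frac{\eta^2Q(\eta^2)}{4\pi}-\frac1{2\pi}\int_{\eta^2}^\infty P\,\dd\mu\ \le\ 0 .
\end{equation}
Letting $\eta\to0$ in Eq.~(\ref{master}) gives $\eL\le\eA-D$, which proves Eq.~(\ref{T1a}).

To obtain Eq.~(\ref{T1b}) we keep $\eta$ finite. Let $E(k^2)$ be the zero-point energy of the modes with momentum ${\bf k}$. In the planar
geometry it is finite at $R=0$ and vanishes as $k\to\infty$. The gap raises this energy at each ${\bf k}$ and for each $R$, so Fatou's
lemma gives
\begin{equation}
\eL-\eL(\eta)\le\int\frac{\dd^2k}{(2\pi)^2}\big[E(k^2)-E(k^2+\eta^2)\big]=\frac1{4\pi}\int_0^{\eta^2}E(\mu)\,\dd\mu .
\end{equation}
We bound $E(\mu)$ by a trial state in which only the transverse mode proportional to $\phi$ is occupied. In that mode $h$ equals $\mu$
and $W$ has the expectation value $\bar W$. Hence $E(\mu)\le\bar WF(\mu/\bar W)$, and
\begin{equation}
\eL-\eL(\eta)\le-\frac{\bar W^2}{4\pi}\int\dd s\,\rho\,\ln\Big(1+\frac{\eta^2}{s\bar W}\Big)
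\le-\frac{\rho_0\bar W^2}{4\pi}\ln\Big(1+\frac{\eta^2}{\bar s\bar W}\Big),
\end{equation}
by Jensen's inequality. Equation~(\ref{master}) gives $\eL(\eta)\le\eA+\rho_0\eta\ell\bar W^2/4\pi$. The choice $\eta=2/\ell$ yields
Eq.~(\ref{T1b}). $\square$

\subsection*{Crossover from 3D to quasi-1D}

\emph{Proof of Theorem 2.} With $A=\phi\,G_0\phi$, let
\begin{equation}
\Phi=\Tr f(sA),\qquad f(a)=\int_0^a\frac{u\,\dd u}{(1+u)^2}\ \ge\ \frac{a^2}{2(1+a)^2}=\tfrac12\,af'(a).
\end{equation}
The operator $A$ has the same nonzero spectrum as $G_0^{1/2}WG_0^{1/2}$, which is linear in $W$. A variation of $W$ therefore changes
$\Phi$ by $\delta\Phi=s^2\,\Tr[\delta W\,G_sWG_s]$.

We regard $\Phi$ as a function of $W_0$, $\lambda_x$, $\lambda_y$ and $\eta^2$, and define
\begin{equation}
S=W_0\frac{\partial\Phi}{\partial W_0},\qquad S_j=-\lambda_j\frac{\partial\Phi}{\partial\lambda_j}\quad(j=x,y),\qquad
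S_\eta=-\eta^2\frac{\partial\Phi}{\partial\eta^2}.
\end{equation}
For the Gaussian profile, $\Delta W=\sum_j(4\lambda_j^2x_j^2-2\lambda_j)W$ and $x_j^2W=-\partial W/\partial\lambda_j$. Thus
\begin{equation}\label{JS}
s^2J=4\lambda_xS_x+4\lambda_yS_y-2(\lambda_x+\lambda_y)S .
\end{equation}
After the rescaling $x_j\to x_j/\sqrt{\lambda_j}$ we have $W=W_0e^{-x^2-y^2}$ and $G_0^{-1}=\lambda_xp_x^2+\lambda_yp_y^2+k^2+\eta^2$. We
use three facts.

(i) $A$ decreases when $\lambda_j$ or $\eta^2$ grows, and $f$ is increasing. Hence $S_x,S_y,S_\eta\ge0$.

(ii) Multiplying all four parameters by $\theta^2$ multiplies $\Phi$ by $\theta$, as the substitution $k\to\theta k$ shows. Euler's
relation gives $S-S_x-S_y-S_\eta=\Phi/2$.

(iii) $S=\Tr[sA\,f'(sA)]\le2\Phi$.

We may take $\lambda_x\ge\lambda_y$. Then Eq.~(\ref{JS}) gives
\begin{equation}\label{Jtube}
s^2J\le4\lambda_x\big(S-\tfrac12\Phi\big)-2(\lambda_x+\lambda_y)S=2(\lambda_x-\lambda_y)S-2\lambda_x\Phi\le-2(2\lambda_y-\lambda_x)\,\Phi .
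\end{equation}
So $J\le0$ when $\lambda_x\le2\lambda_y$. Letting $\eta\to0$ in Eq.~(\ref{master}) proves $\eL<\eA$.

In the isotropic case, Eq.~(\ref{Jtube}) reads $J/2\le-\lambda\Phi/s^2$, and we need a lower bound on $\Phi$. At fixed $k$, put
$\mu=k^2+\eta^2$. Then $\|A\|\le W_0/\mu$, and a Feynman parameter gives
\begin{equation}
\tr_\perp A^2=\frac1{4\pi}\int\frac{\dd^2q}{(2\pi)^2}\,|\hat W({\bf q})|^2\int_0^1\frac{\dd u}{\mu+u(1-u)q^2}
\ \ge\ \frac{W_0^2}{8\lambda\,(\mu+\lambda/3)} .
\end{equation}
The last step is Jensen's inequality. The weight $|\hat W|^2/(2\pi)^2$ has total mass $\pi W_0^2/2\lambda$, the mean of $q^2$ is
$2\lambda$, and the mean of $u(1-u)$ is $1/6$. With the lower bound on $f$ we find
\begin{equation}
\frac{\lambda\Phi}{s^2}\ge\frac{W_0^2}{32\pi}\int_{-\infty}^\infty\frac{\mu^2\,\dd k}{(\mu+sW_0)^2(\mu+\lambda/3)} .
\end{equation}
Let $k_1=\sqrt{sW_0}$ and $k_2=\sqrt{\lambda/3}$. As $\eta\to0$, the integral tends to
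\begin{equation}
\frac{\pi(k_1+2k_2)}{2(k_1+k_2)^2}\ \ge\ \frac{\pi}{2(k_1+k_2)} .
\end{equation}
Equation~(\ref{master}) therefore gives
\begin{equation}
\eL\le\eA-\frac{W_0^2}{64}\int\frac{\rho(s)\,\dd s}{\sqrt{sW_0}+\sqrt{\lambda/3}} .
\end{equation}
The function multiplying $\rho$ is convex in $s$, so Jensen's inequality yields Eq.~(\ref{T2}). $\square$

\end{document}
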